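\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{Kneser}{Kneser's theorem}
\newtheorem*{Vosper}{Vosper's theorem}

\newcommand{\SF}{\mathrm{SF}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}

\title{Counting sum-free sets by sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alon, Balogh, Morris and Samotij proved that if the order $n$ of an Abelian group has a prime factor $q \equiv 2 \pmod 3$, and $m \ge C(q)\sqrt{n \log n}$, then almost all sum-free $m$-subsets of the group lie in a sum-free set of maximum size. We give a short proof of this theorem, and of the resulting asymptotic formula, with $C(q) = \sqrt{8q}$. The main step captures almost all of an arbitrary sum-free set in a container, which is given by an explicit formula in terms of two random samples of the set. The only results we quote are the addition theorems of Kneser and Vosper.
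\end{abstract}

\maketitle

\section{Introduction}

Many classical theorems say that a typical object avoiding some configuration is contained in an extremal one. It is usually much harder to prove such a statement for objects of a prescribed small size. For triangle-free graphs this was done by Osthus, Pr\"omel and Taraz~\cite{OPT}, and for sum-free subsets of Abelian groups by Alon, Balogh, Morris and Samotij~\cite{ABMS}. The aim of this paper is to give a simple proof of the latter result.

A subset of a finite Abelian group $G$ is \emph{sum-free} if it contains no elements $x,y,z$, distinct or not, with $x + y = z$. Write $\mu(G)|G|$ for the largest size of such a set, and $\SF(G,m)$ for the family of sum-free $m$-subsets of $G$. The group has \emph{Type~I$(q)$} if $q$ is the least prime factor of $|G|$ that is congruent to $2$ modulo $3$. For these groups, Diananda and Yap~\cite{DY} showed that $\mu(G) = (q+1)/(3q)$ and found all the extremal sets. Lev, {\L}uczak and Schoen~\cite{LLS} and Sapozhenko~\cite{Sap} proved for $q = 2$, and Green and Ruzsa~\cite{GR} for every $q$, that almost all sum-free sets are subsets of extremal ones. The main theorem of~\cite{ABMS} says that this remains true among sets of any given size $m \ge C(q)\sqrt{n \log n}$, where $n = |G|$. We shall prove it in the following explicit form. Let $N_q(G)$ be the number of elements of order $q$ in $G$, and put $\lambda_2 = 1$ and $\lambda_q = 1/2$ for $q > 2$.

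\begin{thm}\label{thm:main}
Fix a prime $q \equiv 2 \pmod 3$. Suppose that $G$ is an Abelian group of order $n$ and Type~I$(q)$, and that $m \ge \sqrt{8q n \log n}$. Then all but $O(n^{-1/2})\binom{\mu(G)n}{m}$ members of $\SF(G,m)$ lie in a sum-free set of maximum size, and
$$|\SF(G,m)| \,=\, \Big( \lambda_q N_q(G) + O\big(n^{-1/2}\big) \Big) \binom{\mu(G)n}{m}.$$
\end{thm}

Since $|\SF(G,m)| \ge \binom{\mu(G)n}{m}$, the exceptional sets form a vanishing proportion of $\SF(G,m)$. Logarithms are natural, and all asymptotic notation refers to $n \to \infty$ with $q$ fixed, uniformly in $G$ and $m$. For $q = 2$ the condition reads $m \ge 4\sqrt{n \log n}$, which is the range obtained in~\cite{ABMS} by a separate spectral argument.

The proof in~\cite{ABMS} for general $q$ has three ingredients. An algorithm extending that of Kleitman and Winston~\cite{KW} encodes independent sets in $3$-uniform hypergraphs; a stability theorem from~\cite{GR,LLS} describes large sets with few solutions to $x + y = z$; and Janson's inequality deals with sets that are nearly contained in an extremal one. Today one could replace the first ingredient by the hypergraph container theorem~\cite{BMS15,ST}, which has short proofs due to Bernshteyn, Delcourt, Towsner and Tserunyan~\cite{BDTT}, Campos and Samotij~\cite{CS}, and Nenadov and Pham~\cite{NP}. One would then still need the other two.

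Our argument needs no algorithm, iterated container lemma, removal lemma or correlation inequality. Given a sum-free set $I$, we draw two small random subsets $S, Z \subseteq I$ and write down a set $K(S,Z)$. Two applications of symmetry show that $K(S,Z)$ is expected to contain almost all of $I$. Moreover, if $K(S,Z)$ has density noticeably greater than $1/3$, then it is \emph{exactly} sum-free, and Kneser's theorem places it inside an extremal set. What remains is to count the sets with $o(m)$ elements outside an extremal set, and a short direct calculation does this.

Several of the ideas have earlier sources. The division into sets far from and close to an extremal set follows~\cite{ABMS}, as does the use of a Cayley graph to count the latter (see also~\cite{BMS14}). Containers determined by a small part of an independent set go back to~\cite{KW}. Random samples were used to build them by Saxton and Thomason~\cite{STsimple} and by Nenadov~\cite{Nen1,Nen2}, and Alon and Pham~\cite{AP} used the fact that the sumset of a random subset covers the popular sums. Symmetry arguments like ours are familiar from the analysis of randomized algorithms; see G\"artner and Welzl~\cite{GW}. The comparison of three translates in Section~\ref{sec:structure} is taken from the proof of a removal lemma by Samotij and Sudakov~\cite[Section~6]{SS}. Finally, Lemma~\ref{lem:large} and the enumeration of the extremal sets are in~\cite{GR}, and we include their proofs for completeness. The part that we believe to be new is the one-step construction of Theorem~\ref{thm:structure}.

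In Section~\ref{sec:structure} we state this structural theorem and prove its deterministic half. In Section~\ref{sec:sampling} we prove the other half and count the sets that are far from every extremal set. Section~\ref{sec:exposure} treats the sets that are close to one, and Section~\ref{sec:groups} completes the proof of Theorem~\ref{thm:main}.

\section{A structural theorem for sum-free sets}\label{sec:structure}

From now on $G$ has Type~I$(q)$ and its order $n$ is sufficiently large. Put
$$\eps = \frac{1}{3(q+1)}, \qquad a = \Big( \frac13 + \eps \Big) n \qquad \text{and} \qquad b = \Big( \frac13 + \frac{1}{3q} \Big) n,$$
so that $b - a = \eps n / q$ and $b \le n/2$. Let $M \subseteq \ZZ_q$ consist of the residues strictly between $q/3$ and $2q/3$. Then $|M| = (q+1)/3$, $M = -M$ and $M - M = \ZZ_q \setminus M$. Define
$$\B \,=\, \big\{ \varphi^{-1}(M) \,:\, \varphi \colon G \to \ZZ_q \text{ is a non-zero homomorphism} \big\}.$$
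This is a non-empty family of at most $n$ sum-free sets, each of size $b$.

For $S, Z \subseteq G$, define
\begin{align*}
A = A(S,Z) & \,=\, \big\{ g \in G \,:\, g \notin S + S \text{ and } g + Z \subseteq S + S \big\},\\
K = K(S,Z) & \,=\, \big\{ x \in A \,:\, |A \cap (A + x)| \le \eps n \big\}.
\end{align*}
Given $m \ge \sqrt{n \log n}$, we also set
$$t = \big\lceil (\log n)^{1/3} \big\rceil, \qquad s = \big\lceil t \sqrt{n} \,\big\rceil \qquad \text{and} \qquad r = s + t + \big\lceil (2 + 1/\eps) m / t \big\rceil,$$
and note that $r = o(m)$. The sets $K(S,Z)$ will serve as our containers.

\begin{thm}\label{thm:structure}
Let $m \ge \sqrt{n \log n}$.
\begin{enumerate}
\item[$(a)$] Each set $K(S,Z)$ either has at most $a$ elements or is contained in a member of $\B$.
\item[$(b)$] For each $I \in \SF(G,m)$ there are an $r$-set $R \subseteq I$ and disjoint sets $S, Z \subseteq R$ such that $I \setminus R \subseteq K(S,Z)$.
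\end{enumerate}
\end{thm}

Part~$(b)$ is proved in the next section. For part~$(a)$ we need two classical results~\cite{Kneser,Vosper}, both of which can be found in~\cite{Nat}.

\begin{Kneser}
If $X$ and $Y$ are non-empty subsets of a finite Abelian group, and $H = \{ g : g + X + Y = X + Y \}$ is the stabiliser of $X + Y$, then $|X + Y| \ge |X + H| + |Y + H| - |H|$.
\end{Kneser}

\begin{Vosper}
If $p$ is prime and $X, Y \subseteq \ZZ_p$ satisfy $|X|, |Y| \ge 2$ and $|X + Y| = |X| + |Y| - 1 \le p - 2$, then $X$ and $Y$ are arithmetic progressions.
\end{Vosper}

\begin{lemma}[{\cite[Lemma~5.6]{GR}}]\label{lem:large}
Every sum-free set $U \subseteq G$ with $|U| > a$ is contained in a member of $\B$. In particular, $b = \mu(G)n$, and $\B$ is the family of maximum-size sum-free subsets of $G$.
\end{lemma}

\begin{proof}
Let $H$ be the stabiliser of $U - U$, let $d$ be its index, and let $X$ be the image of $U$ in $G/H$. The set $U - U$ is a union of cosets of $H$ and is disjoint from $U$, so $X - X$ is disjoint from $X$. By Kneser's theorem,
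$$d \,\ge\, |X| + |X - X| \,\ge\, 3|X| - 1 \,>\, d - 1 + \frac{d}{q+1},$$
where the last step uses $|X| > (1/3 + \eps)d$. Hence $d \le q$ and, by integrality, the first two inequalities are equalities. Thus $d \equiv 2 \pmod 3$, so $d$ has a prime factor congruent to $2$ modulo $3$. This prime divides $n$, so it is at least $q$. We conclude that $d = q$ and $|X| = |M|$.

If $q = 2$, then $X = M$ because $0 \notin X$. Otherwise $|X| \ge 2$ and $|X - X| = 2|X| - 1 = q - |X|$, so $X$ is an arithmetic progression by Vosper's theorem. Identify $G/H$ with $\ZZ_q$ so that its common difference is $1$. Then $X - X = M - M = \ZZ_q \setminus M$, and so $X = M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}$(a)$]
Suppose that $|K| > a$, so that also $|A| > a$. If $x$, $y$ and $x + y$ all belonged to $K$, then any two of the sets $A$, $A + x$ and $A + x + y$ would share at most $\eps n$ elements. Their union would then have at least $3|A| - 3\eps n > n$ elements, which is impossible. So $K$ is sum-free, and Lemma~\ref{lem:large} applies.
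\end{proof}

\section{Sampling argument}\label{sec:sampling}

In this section we finish the proof of Theorem~\ref{thm:structure}, and deduce that few sum-free sets are far from every member of $\B$.

\begin{prop}\label{prop:far}
If $\sqrt{n \log n} \le m \le a$, then at most $e^{-\Omega(m)} \binom{b}{m}$ sets $I \in \SF(G,m)$ satisfy $|I \setminus B| > r$ for every $B \in \B$.
\end{prop}

\subsection{The two samples}

The idea is to test the container on one further random element of $I$, which is interchangeable with the elements already drawn.

\begin{proof}[Proof of Theorem~\ref{thm:structure}$(b)$]
Order $I$ uniformly at random. Let $S$ consist of the first $s$ elements, let $Z = \{z_1, \ldots, z_t\}$ consist of the next $t$, and let $x$ be the element after these. Write $A = A(S,Z)$ and $K = K(S,Z)$.

We first show that $x$ is likely to be in $A$. Fix $i$ and condition on the set $W = S \cup \{x, z_i\}$, so that $\{x, z_i\}$ is a uniformly random $2$-subset of $W$. Any other $2$-subset of $W$ with the same sum is disjoint from $\{x,z_i\}$, and therefore lies in $S$. So $x + z_i \notin S + S$ is possible only if no other $2$-subset of $W$ has this sum. There are only $n$ possible sums, so at most $n$ of the $2$-subsets have a sum shared with no other. Thus
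$$\Pr\big( x + z_i \notin S + S \big) \,\le\, n \Big/ \binom{s+2}{2} \,\le\, \frac{2}{t^2}.$$
Since $I$ is sum-free we always have $x \notin S + S$, and a union bound over $i$ gives
\begin{equation}\label{eq:first}
\Pr( x \notin A ) \,\le\, 2/t.
\end{equation}

Next, fix $g \in G$. If both $g$ and $g + x$ lie in $A$, then $x$ is the only element $z$ of $Z \cup \{x\}$ for which $g + z \notin S + S$. Conditioned on the sets $S$ and $Z \cup \{x\}$, the element $x$ is uniformly distributed in $Z \cup \{x\}$, so this event has probability at most $1/(t+1)$. Summing over $g$, we get $\Ex |A \cap (A + x)| \le n/(t+1)$. By Markov's inequality,
\begin{equation}\label{eq:second}
\Pr\big( |A \cap (A + x)| > \eps n \big) \,\le\, 1/(\eps t).
\end{equation}

By~\eqref{eq:first} and~\eqref{eq:second}, we have $\Pr(x \notin K) \le (2 + 1/\eps)/t$. Given $S$ and $Z$, the element $x$ is uniform in $I \setminus (S \cup Z)$. Hence, for some choice of $S$ and $Z$, the set $S \cup Z \cup (I \setminus K)$ has at most $s + t + (2 + 1/\eps)m/t \le r$ elements. Let $R$ be any $r$-subset of $I$ containing it.
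\end{proof}

\subsection{Proof of Proposition~\ref{prop:far}}

We shall use the following estimate here and in the next section. Let $m \le a$ and put $D = eq/\eps$. For $1 \le i \le m$ we have $\binom{b}{i-1} / \binom{b}{i} \le m/(b-a) = qm/(\eps n)$. Since $\binom{n}{k} \le (en/k)^k$, it follows that
\begin{equation}\label{eq:binom}
\binom{n}{k} \binom{b}{m-k} \,\le\, \Big( \frac{Dm}{k} \Big)^k \binom{b}{m} \,\le\, e^{o(m)} \binom{b}{m} \qquad \text{for } 1 \le k \le r.
\end{equation}
The second inequality holds because $(Dm/k)^k$ increases with $k$ in this range and $r = o(m)$.

Now let $I$ be as in the proposition, and take $R$, $S$ and $Z$ from Theorem~\ref{thm:structure}$(b)$. No member of $\B$ contains $I \setminus R$, so $|K(S,Z)| \le a$ by part~$(a)$. There are at most $\binom{n}{r}$ choices for $R$, then at most $3^r$ for the pair $(S,Z)$, and then at most $\binom{\lfloor a \rfloor}{m-r} \le (a/b)^{m-r} \binom{b}{m-r}$ for $I \setminus R$. By~\eqref{eq:binom}, the number of sets $I$ is at most
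$$3^r \Big( \frac{a}{b} \Big)^{m-r} \binom{n}{r} \binom{b}{m-r} \,\le\, e^{o(m)} \Big( \frac{a}{b} \Big)^{m} \binom{b}{m}.$$
As $a/b$ is a constant smaller than $1$, the proposition follows. \qed

\section{Exposure argument}\label{sec:exposure}

We turn to the sum-free sets that have a few elements outside some member of $\B$.

\begin{prop}\label{prop:near}
If $\sqrt{8q n \log n} \le m \le a$ and $B \in \B$, then the number of sets $I \in \SF(G,m)$ with $1 \le |I \setminus B| \le r$ is $O(n^{-3/2}) \binom{b}{m}$.
\end{prop}

\subsection{Avoiding given differences}

No two elements of $I \cap B$ differ by an element of $I \setminus B$. The next lemma shows that this is a costly restriction. It replaces the use of Janson's inequality in~\cite{ABMS}.

\begin{lemma}\label{lem:avoid}
Let $B \in \B$ and $T \subseteq G \setminus B$, and let $h$ and $\ell$ be positive integers with $h|T| \le n/(4q)$ and $2h \le \ell \le b$. If $J$ is a uniformly random $\ell$-subset of $B$, then
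$$\Pr\big( J \cap (J + T) = \emptyset \big) \,\le\, \exp\bigg( - \frac{2h^2 |T|}{qn} \bigg).$$
\end{lemma}

\begin{proof}
Generate $J$ by drawing $x_1, \ldots, x_{2h}$ from $B$ uniformly and independently, and then adding random new elements of $B$ until there are $\ell$ distinct ones. Put $\theta = 2h/n$ and
$$F_i \,=\, B \cap \big( \{x_1, \ldots, x_i\} + T \big) \qquad \text{for } 0 \le i \le h.$$
If $J \cap (J + T) = \emptyset$, then $x_{h+1}, \ldots, x_{2h}$ all avoid $F_h$. Since $b \le n/2$, the probability of this is
$$\Ex \big( 1 - |F_h|/b \big)^h \,\le\, \Ex\, e^{-\theta |F_h|}.$$

To bound the right-hand side, fix $i < h$, condition on $x_1, \ldots, x_i$, and consider
$$\Delta \,=\, |F_{i+1}| - |F_i| \,=\, \big| \big\{ y \in T \,:\, x_{i+1} + y \in B \setminus F_i \big\} \big|.$$
Recall that $B - B = G \setminus B$, and that $B$ is a union of cosets of a subgroup of index $q$. So for each $y \in T$ at least $n/q$ elements $x \in B$ satisfy $x + y \in B$. At most $|F_i| \le h|T| \le n/(4q)$ of them have $x + y \in F_i$. Therefore
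$$\Ex \Delta \,\ge\, |T| \cdot \frac{3n}{4qb} \,\ge\, \frac{3|T|}{2q}.$$
Now $0 \le \theta \Delta \le \theta |T| \le 1/4$, and $e^{-u} \le 1 - 2u/3$ for $0 \le u \le 1/4$. Hence $\Ex\, e^{-\theta \Delta} \le 1 - \theta |T|/q$, whatever the values of $x_1, \ldots, x_i$. Multiplying over the $h$ steps, we obtain $\Ex\, e^{-\theta |F_h|} \le e^{-h\theta |T|/q}$, which is the stated bound.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:near}}

Put
$$h = \bigg\lfloor \min\Big\{ \frac{2m}{5}, \frac{n}{4q} \Big\} \bigg\rfloor \qquad \text{and} \qquad j = \bigg\lfloor \frac{n}{4qh} \bigg\rfloor.$$
Then $h = \Omega(m)$ and $2h \le m - r$. Our lower bound on $m$ gives $2h^2/(qn) \ge \frac{5}{2} \log n$, because $2 \cdot (2/5)^2 \cdot 8 > 5/2$. Also $j \ge 1$, so $j \ge n/(8qh)$ and $2h^2 j/(qn) \ge h/(4q^2)$.

Fix the set $I \setminus B$, let $k$ be its size, and let $T$ be a subset of it of size $\min\{k,j\}$. Since $I$ is sum-free, the $(m-k)$-set $J = I \cap B$ is disjoint from $J + T$. By Lemma~\ref{lem:avoid}, the number of choices for $J$ is at most
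$$\Big( n^{-5k/2} + e^{-h/(4q^2)} \Big) \binom{b}{m-k},$$
where the first term covers the case $k \le j$ and the second the case $k > j$. There are at most $\binom{n}{k}$ choices for $I \setminus B$. We sum over $1 \le k \le r$, using the first inequality of~\eqref{eq:binom} and $Dm/k \le Dn$ for the first term, and the second inequality of~\eqref{eq:binom} for the second. The number of sets $I$ is then at most
$$\bigg( \sum_{k \ge 1} \big( D n^{-3/2} \big)^k + r \, e^{o(m) - h/(4q^2)} \bigg) \binom{b}{m} \,=\, O\big( n^{-3/2} \big) \binom{b}{m},$$
as required. \qed

\section{Abelian groups of Type I}\label{sec:groups}

It remains to combine the two propositions and to count the members of $\B$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:large}, $b = \mu(G)n$ and $\B$ is the family of maximum-size sum-free sets. We may assume that $m \le b$, since otherwise $\SF(G,m)$ is empty and $\binom{b}{m} = 0$. If $m > a$, then the same lemma shows that every set in $\SF(G,m)$ lies in a member of $\B$. If $m \le a$, then by Propositions~\ref{prop:far} and~\ref{prop:near} the number of sets that do not is at most
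$$\Big( e^{-\Omega(m)} + |\B| \cdot O\big( n^{-3/2} \big) \Big) \binom{b}{m} \,=\, O\big( n^{-1/2} \big) \binom{b}{m}.$$
This proves the first assertion.

If $B, B' \in \B$ are distinct, then $B \setminus B'$ is a non-empty union of cosets of a subgroup of index at most $q^2$, so $|B \cap B'| \le (1 - q^{-2})b$. Hence the number of $m$-sets lying in some member of $\B$ differs from $|\B| \binom{b}{m}$ by at most $n^2 (1 - q^{-2})^m \binom{b}{m}$, and therefore
$$|\SF(G,m)| \,=\, \Big( |\B| + O\big( n^{-1/2} \big) \Big) \binom{b}{m}.$$

Finally, we check that $|\B| = \lambda_q N_q(G)$. Writing $G$ as a product of cyclic groups shows that there are exactly $N_q(G)$ non-zero homomorphisms $G \to \ZZ_q$. Suppose that two of them, $\varphi$ and $\psi$, satisfy $\varphi^{-1}(M) = \psi^{-1}(M)$. Both kernels equal the stabiliser of this set, so $\psi = u\varphi$ for some non-zero $u \in \ZZ_q$ with $uM = M$. It follows that
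$$|M \cap (M + u)| \,=\, |M \cap (M + 1)| \,=\, |M| - 1.$$
As $M$ is an interval, $|M \cap (M \pm v)| = \max\{0, |M| - v\}$ for $1 \le v \le q/2$. This forces $u = \pm 1$ when $q \ge 5$, and $u = 1$ is the only possibility when $q = 2$. Conversely, $\varphi$ and $-\varphi$ give the same set because $M = -M$, and they are distinct exactly when $q > 2$. Thus $|\B| = \lambda_q N_q(G)$, and the proof is complete.
\end{proof}

\end{document}
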